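\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\epsilon}
\newcommand{\ind}{\mathbf 1}

\title[Erratic KPZ limits via two particles]{A two-particle proof of two erratic KPZ scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parekh showed that the propagators of the stochastic heat equation with derivative noise, and those of the equation with advective noise, converge in law to the propagators of the multiplicative stochastic heat equation. We give one short proof of both theorems. It rests on a pointwise inequality for the two-particle generator, which we check on an explicit test function. The solutions are nonnegative and continuous in time, so after stopping their total mass this inequality gives tightness, a density for the limit, and its quadratic variation. No moment formula, change of measure or local time is needed. The convergence obtained is at the level of processes and allows Dirac initial data.
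\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a space-time white noise and let $\kappa>0$. The multiplicative stochastic heat equation is
\begin{equation}\label{she}\tag{mSHE}
\partial_t\mathcal U(t,y)=\tfrac12\partial_y^2\mathcal U(t,y)+\sqrt\kappa\,\mathcal U(t,y)\xi(t,y),\qquad t\ge0,\ y\in\R,
\end{equation}
understood in the It\^o--Walsh sense \cite{Wal86}. Its logarithm is the Cole--Hopf solution of the KPZ equation. Its \emph{propagator} $\mathcal U_{s,t}(x,y)$ is the value at $(t,y)$ of the solution started at time $s$ from a Dirac mass at $x$.

The main results of Parekh \cite{Par25}, restated as Theorems \ref{dthm} and \ref{athm} below, concern two approximations of \eqref{she} in which oscillations on the microscopic scale create new noise. We derive both from a criterion that involves only two particles.

We begin with notation. Write $\M(\R^d)$ for the locally finite nonnegative measures with the vague topology, and $\M_f$ for the finite nonnegative measures on $\R$ with the weak topology. Put $\nu(f):=\int f\,d\nu$ and $P_t:=e^{t\partial_y^2/2}$. The space $C_b^2$ consists of the $C^2$ functions that are bounded together with their derivatives of order at most two. For a function $v$ on $\R$ we set $v_\e:=\e^{-1}v(\cdot/\e)$.

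Let $\eta$ be a space-time white noise with filtration $(\mathcal F_t)$. Both models have the form
\begin{equation}\label{gen}
\partial_tu=\tfrac12\partial_y^2u+u\,(\alpha^\e*\eta)+\partial_y\big(u\,(\beta^\e*\eta)\big),\qquad \alpha^\e,\beta^\e\in C_c^\infty(\R),
\end{equation}
where $*$ acts in space. Put $A^\e_zf(y):=\alpha^\e(y-z)f(y)-\beta^\e(y-z)f'(y)$. Let $s_0\ge0$ and let $\mu\in\M_f$ have compact support. A \emph{nonnegative solution from $(s_0,\mu)$} is a continuous adapted $\M(\R)$-valued process $u$, equal to $\mu$ up to time $s_0$, such that for $f\in C_c^\infty(\R)$ and $t\ge s_0$,
\begin{gather}
u_t(f)=\mu(f)+\frac12\int_{s_0}^tu_s(f'')\,ds+\int_{s_0}^t\int_\R u_s(A^\e_zf)\,\eta(ds,dz),\label{weak}\\
\E[u_t(f)\mid\mathcal F_s]=u_s(P_{t-s}f),\qquad s_0\le s\le t.\label{mean}
\end{gather}
These are the weak form of \eqref{gen} and the conditional expectation of its Duhamel form. We call random kernels $Z^\e_{s,t}(x,y)$ \emph{nonnegative propagators} if $t\mapsto\int\mu(dx)Z^\e_{s_0,t}(x,\cdot)$ is such a solution for every $(s_0,\mu)$.

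The \emph{two-particle generator} of \eqref{gen} is the differential operator on $\R^2$ given by
\[
L^\e:=\tfrac12\Delta+\int_\R A^\e_z\otimes A^\e_z\,dz .
\]
We use the coordinates $r=y_1-y_2$ and $q=y_1+y_2$, in which $\frac12\Delta=\partial_r^2+\partial_q^2$. A function of one variable is regarded as a function on $\R^2$ through $r$. Finally, $\|G\|_*$ is the sum of the supremum norms of $G$, $\partial_rG$, $\partial_qG$, $\partial_r\partial_qG$ and $\partial_q^2G$. Note that $\partial_r^2G$ is left out.

\begin{prop}[Two-particle criterion]\label{crit}
Suppose that there are constants $R,c,C>0$, a smooth function $w$ supported in $[-R,R]$ with $\kappa:=\int_\R w>0$, and smooth functions $h^\e(r)$, $a^\e(r)$, such that for all small $\e$:
\begin{enumerate}
\item On $\{|r|>R\e\}$ we have $L^\e=\frac12\Delta$ and $h^\e=1$.
\item On $\{|r|\le R\e\}$ we have $|h^\e-1|\le C\e^{1/2}$, $a^\e\ge c$, and
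\[
\big|L^\e(h^\e G)-a^\e\,(\partial_r^2G+w_\e G)\big|\le C\e^{-1/2}\|G\|_*\qquad\text{for all }G\in C_b^2(\R^2).
\]
\end{enumerate}
For $1\le i\le m$, let $u^{i,\e}$ be a nonnegative solution of \eqref{gen} from $(s_i,\mu_i)$. Then for every $T>0$, as $\e\to0$, the tuple $(u^{1,\e},\dots,u^{m,\e})$ converges in law in $C([0,T],\M_f)^m$ to the solutions of \eqref{she} from $(s_i,\mu_i)$, all driven by the same noise.

In particular, if \eqref{gen} has nonnegative propagators $Z^\e$, then $(Z^\e_{s_i,t_i})_{i\le m}$ converges in law in $\M(\R^2)^m$ to $(\mathcal U_{s_i,t_i})_{i\le m}$, for any times $s_i\le t_i$.
\end{prop}

For the applications, fix an even mollifier $\varphi\in C_c^\infty(\R)$, and put $\eta^\e:=\varphi_\e*\eta$ and $\Phi:=\varphi*\varphi$.

\begin{thm}[Derivative noise; Theorem 1.2 of \cite{Par25}]\label{dthm}
Let $p\ge1$ be an integer, and let $Z^\e$ be the propagators of the It\^o equation
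\begin{equation}\label{dshe}\tag{dSHE}
\partial_tu=\tfrac12\partial_y^2u+\e^{p-\frac14}\,u\,\partial_y^p\eta^\e .
\end{equation}
For any times $s_i\le t_i$, as $\e\to0$, the tuple $(Z^\e_{s_i,t_i})_{i\le m}$ converges in law in $\M(\R^2)^m$ to the propagators $(\mathcal U_{s_i,t_i})_{i\le m}$ of \eqref{she} with
\[
\kappa=\sigma_p^2:=\int_\R\big(\varphi*\varphi^{(2p-1)}(x)\big)^2dx .
\]
\end{thm}

This scaling was found by Hairer \cite{Hai24}, who treated the KPZ equation on the circle using regularity structures. Dareiotis and Gerencs\'er \cite{DaG26} later gave a proof on the circle for $p=1$, based on H\"older estimates and stochastic sewing, which also covers nonlinear noise coefficients.

\begin{thm}[Advective noise; Theorem 1.3 of \cite{Par25}]\label{athm}
Assume that $\|\varphi\|_{L^2(\R)}<1$, and let $\mathcal Z^\e$ be the propagators of the It\^o equation
\begin{equation}\label{ashe}\tag{aSHE}
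\partial_tu=\tfrac12\partial_y^2u+u\,\eta^\e+\e^{1/2}\partial_y(u\,\eta^\e).
\end{equation}
For any times $s_i\le t_i$, as $\e\to0$, the tuple $(\mathcal Z^\e_{s_i,t_i})_{i\le m}$ converges in law in $\M(\R^2)^m$ to the propagators $(\mathcal U_{s_i,t_i})_{i\le m}$ of \eqref{she} with
\[
\kappa=\gamma_{\mathrm{ext}}^2:=\int_\R\frac{\Phi(x)}{1-\Phi(x)}\,dx .
\]
\end{thm}

Brockington and Warren \cite{BW22} predicted this limit from the second moment. For one Dirac initial condition it was proved in \cite{Par24}, building on \cite{DDP23a,DDP23b}. Those papers use the martingale problem for \eqref{she}, as we do, and they verify it through a long analysis of many-particle motions.

The proof in \cite{Par25} has two parts. The first is an invariance principle, for each model, for the $n$-particle diffusion together with its intersection local times. It uses Girsanov transforms and exponential moment bounds. The second is a characterization of the propagators of \eqref{she} by their moments, in the spirit of Tsai \cite{Ts24}. Neither part is used or reproved here. Our one estimate on $L^\e$ is the deterministic Lemma \ref{test}, and each theorem then takes a few lines of calculus.

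Several ingredients are borrowed. Perturbed test functions, and their use for tightness, go back to \cite{Kur75,PSV77}. Asking only for an inequality is customary for viscosity solutions \cite{Eva89}. Testing a product of two measure-valued processes against a resolvent kernel is the idea behind the Tanaka formula of \cite{BEP91}. We recover the noise as in \cite{KS88}. The two auxiliary functions $\Phi^{(2p-2)}$ and $\Phi/(1-\Phi)$ already occur in the moment computations of \cite{Par25}. What we add is the observation that one inequality for two particles can replace all estimates on higher moments.

The method has limits. It needs a linear, positivity preserving equation whose noise is white in time. It also gives only weak convergence in space, whereas \cite{Hai24,DaG26} obtain uniform convergence in their settings.

\medskip\noindent\textbf{Outline.} Proposition \ref{crit} is proved in Section \ref{s2}. Sections \ref{s3} and \ref{s4} check its hypotheses for \eqref{dshe} and \eqref{ashe}.

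\section{Proof of Proposition \ref{crit}}\label{s2}

\subsection{Elementary discussion}
A continuous process $X$ with $X_0=1$ is a geometric Brownian motion as soon as $X_t$ and $X_t^2-\int_0^tX_s^2ds$ are local martingales. To carry these two properties through a limit of continuous processes, we can stop when $|X|$ reaches a fixed level. Everything is then bounded, so no higher moment is needed.

For \eqref{gen} the role of $X^2$ is played by $(u\otimes u)(F)$, whose drift is $(u\otimes u)(L^\e F)$. The obstacle is that $L^\e$ acts like $\frac12\Delta+w_\e$, and weak convergence of $u$ says nothing about a potential of width $\e$. In one dimension, however, two bumps of equal mass and of width at most $\delta$ differ by the second derivative of a function of size $O(\delta)$. So a change of size $O(\delta)$ in $F$ spreads the potential out to a fixed width $\delta$. We can then send $\e\to0$ first and $\delta\to0$ afterwards.

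\subsection{Proof of the result}
Put
\[
\rho_\delta(r):=\frac1{2\delta}e^{-|r|/\delta},\qquad H_\delta:=\tfrac12\Delta+\kappa\rho_\delta .
\]

\begin{lem}[The test function]\label{test}
Let $F\in C_b^2(\R^2)$. There are $C,\delta_0>0$ such that, whenever $\delta\le\delta_0$ and $\e\le\delta^2$, some $\tilde F\in C_b^2(\R^2)$ satisfies
\[
|\tilde F-F|\le C\delta,\qquad L^\e\tilde F\le H_\delta F+C\delta^{1/2}\rho_\delta\qquad\text{on }\R^2 .
\]
\end{lem}

\begin{proof}
For $v\in C_c^\infty(\R)$ let $g_v:=\delta^2\rho_\delta*v_\e$. Since $\rho_\delta$ is the Green function of $1-\delta^2\partial_r^2$, we have $g_v''=\rho_\delta*v_\e-v_\e$. For $x$ in the support of $v_\e$ we have $|x|\le C\delta^2$, and so $\rho_\delta(r-x)=(1+O(\delta))\rho_\delta(r)$. Also $|\rho_\delta'|=\rho_\delta/\delta$. Therefore
\[
|g_v|\le C\delta^2\rho_\delta,\qquad |g_v'|\le C\delta\rho_\delta,\qquad g_v''=\Big(\int_\R v\Big)\rho_\delta-v_\e+O(\delta\rho_\delta).
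\]
Fix $b\in C_c^\infty(\R)$ with $b\ge0$ and $b=1$ on $[-R,R]$. Define
\[
G:=(1+g_w)F+\delta^{1/2}g_b,\qquad \tilde F:=h^\e G .
\]
As $\delta\rho_\delta\le\frac12$, we have $|G-F|\le C\delta$, $|\tilde F-F|\le C\delta$ and $\|G\|_*\le C$. The product rule gives $\partial_q^2G=\partial_q^2F+O(\delta^2\rho_\delta)$ and
\begin{equation}\label{Grr}
\partial_r^2G=\partial_r^2F+\kappa\rho_\delta F-w_\e F-\delta^{1/2}b_\e+O(\delta^{1/2}\rho_\delta).
\end{equation}

On $\{|r|>R\e\}$ we have $L^\e\tilde F=\frac12\Delta G$, $w_\e=0$ and $b_\e\ge0$, so the inequality follows from \eqref{Grr}.

On $\{|r|\le R\e\}$ we have $b_\e=1/\e$. Both $\delta^{-1}$ and $\e^{-1/2}$ are at most $\delta/\e$. Thus for small $\delta$, \eqref{Grr} gives
\[
\partial_r^2G+w_\e G=w_\e\,(G-F)-\frac{\delta^{1/2}}\e+O(\delta^{-1})\le\frac{C\delta-\delta^{1/2}}{\e}\le-\frac{\delta^{1/2}}{2\e}.
\]
Condition (2) and the bound $|H_\delta F|\le C\delta^{-1}$ now yield
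\[
L^\e\tilde F-H_\delta F\le\frac{C\delta-\frac c2\delta^{1/2}}{\e},
\]
which is negative for small $\delta$.
\end{proof}

We turn to the solutions, and drop $\e$ from their notation. Put $u^{ij}_t:=u^i_t\otimes u^j_t$ and $s_{ij}:=s_i\vee s_j$. Define
\begin{align*}
M^i_t(f)&:=u^i_t(f)-\mu_i(f)-\frac12\int_{s_i}^tu^i_s(f'')\,ds,&&t\ge s_i,\\
N^{ij}_t(F,G)&:=u^{ij}_t(F)-u^{ij}_{s_{ij}}(F)-\int_{s_{ij}}^tu^{ij}_s(G)\,ds,&&t\ge s_{ij}.
\end{align*}
These processes, and the integrals in them, are zero at earlier times. For $K>\sum_i\mu_i(1)$ let
\[
\tau=\tau_K:=T\wedge\inf\Big\{t:\sum_iu^i_t(1)\ge K\Big\}.
\]
From now on constants may depend on $K$, $T$, the initial data and the test functions, but never on $\e$ or $\delta$.

\begin{lem}[Stopping]\label{stop}
For $\lambda>0$ we have
\begin{equation}\label{cc}
\mathbb P\Big(\sup_{t\le T}u^i_t(\cosh)>\lambda\Big)\le e^{T/2}\mu_i(\cosh)/\lambda ,
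\end{equation}
and $u^i\in C([0,T],\M_f)$ almost surely. For $f\in C_b^2(\R)$ and $F\in C_b^2(\R^2)$, the processes $M^i_{t\wedge\tau}(f)$ and $N^{ij}_{t\wedge\tau}(F,L^\e F)$ are bounded martingales.
\end{lem}

\begin{proof}
By \eqref{mean} and monotone convergence, $e^{-(t-s_i)/2}u^i_t(\cosh)$ is a nonnegative martingale for $t\ge s_i$. Its paths are lower semicontinuous, so Doob's inequality over rational times gives \eqref{cc}. The set $\{\nu:\nu(\cosh)\le\lambda\}$ is compact in $\M_f$, and on it the weak and vague topologies agree. This gives continuity in $\M_f$.

For fixed $\e$ the coefficients of $L^\e$ are bounded, so both stopped processes are bounded. If $f,g\in C_c^\infty(\R)$ and $F=f\otimes g$, they are martingales by \eqref{weak} and It\^o's product rule. Any $C_b^2$ function is a bounded pointwise limit, along with its first two derivatives, of linear combinations of such functions. Dominated convergence finishes the proof.
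\end{proof}

\begin{lem}[Approximate martingale problem]\label{approx}
Let $F\in C_b^2(\R^2)$, let $\delta$ be small and let $\e\le\delta^2$. For all stopping times $\theta_1\le\theta_2\le T$ and all $\mathcal F_{\theta_1}$-measurable $\Gamma$ with values in $[0,1]$,
\begin{gather}
\E\int_{s_{ij}}^\tau u^{ij}_s(\rho_\delta)\,ds\le C,\label{energy}\\
\Big|\E\Big[\Gamma\,\big(N^{ij}_{\theta_2\wedge\tau}-N^{ij}_{\theta_1\wedge\tau}\big)(F,H_\delta F)\Big]\Big|\le C\delta^{1/2}.\label{almost}
\end{gather}
\end{lem}

\begin{proof}
Let $I$ be the left side of \eqref{energy}. It is finite because $\rho_\delta$ is bounded. Apply optional stopping to the martingale $N^{ij}_{t\wedge\tau}(\tilde F,L^\e\tilde F)$. Up to time $\tau$ the measure $u^{ij}$ is nonnegative with mass at most $K^2$, so Lemma \ref{test} gives
\begin{equation}\label{oneside}
\E\Big[\Gamma\,\big(N^{ij}_{\theta_2\wedge\tau}-N^{ij}_{\theta_1\wedge\tau}\big)(F,H_\delta F)\Big]\le C\delta+C\delta^{1/2}I .
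\end{equation}
Take $F=-1$, $\Gamma=1$, $\theta_1=0$ and $\theta_2=T$. Then $H_\delta F=-\kappa\rho_\delta$, so the left side is at least $\kappa I-K^2$. For small $\delta$ this proves \eqref{energy}. Applying \eqref{oneside} to $F$ and to $-F$ now proves \eqref{almost}.
\end{proof}

\begin{lem}[Tightness]\label{tight}
Along any sequence $\e\to0$, the laws of $(u^1,\dots,u^m)$ are tight in $C([0,T],\M_f)^m$.
\end{lem}

\begin{proof}
Let $X_t:=u^i_{t\wedge\tau}(f)$ with $f\in C_c^\infty(\R)$. These processes are continuous and uniformly bounded. By Aldous's criterion \cite{Ald78}, they are tight in $C[0,T]$ if $X_{\theta_2}-X_{\theta_1}\to0$ in probability whenever $\theta_1\le\theta_2\le T$ are stopping times with $\theta_2-\theta_1\le\ell$, for deterministic $\ell=\ell(\e)\to0$. Write
\[
\E(X_{\theta_2}-X_{\theta_1})^2=\E\big[X_{\theta_2}^2-X_{\theta_1}^2\big]-2\E\big[X_{\theta_1}(X_{\theta_2}-X_{\theta_1})\big].
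\]
The first term is at most $C\delta^{1/2}+C\ell/\delta$, by \eqref{almost} with $j=i$ and $F=f\otimes f$. The second is at most $C\ell$, because $M^i_{t\wedge\tau}(f)$ is a martingale. Letting $\e\to0$ and then $\delta\to0$ verifies the criterion.

By \eqref{cc}, $\mathbb P(\tau_K<T)\to0$ as $K\to\infty$, uniformly in $\e$. Hence $u^i(f)$ is tight without stopping. Countably many such $f$ generate the topology of the compact set $\{\nu:\nu(\cosh)\le\lambda\}$, so the lemma follows from \eqref{cc} and the Arzel\`a--Ascoli theorem.
\end{proof}

In the next two lemmas $(u^1,\dots,u^m)$ is a limit point, with its own filtration. We define $M^i$, $N^{ij}$ and $\tau_K$ from it by the same formulas. Almost surely $\tau_K=T$ for all large $K$.

\begin{lem}[Solving the martingale problem]\label{mp}
There are predictable fields $v^i(t,y)\ge0$, vanishing for $t\le s_i$, such that almost surely $u^i_t(dy)=v^i(t,y)\,dy$ for almost every $t>s_i$, and
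\begin{equation}\label{L2}
\E\int_0^{\tau_K}\|v^i(s,\cdot)\|_{L^2}^2\,ds<\infty\qquad\text{for every }K.
\end{equation}
For $f,g\in C_b^2(\R)$, the processes $M^i(f)$ are continuous local martingales, and
\begin{equation}\label{bracket}
\langle M^i(f),M^j(g)\rangle_t=\kappa\int_0^t\int_\R v^iv^jfg\,dy\,ds .
\end{equation}
\end{lem}

\begin{proof}
Let $K$ be a continuity point of the increasing function $K\mapsto\E\tau_K$. This excludes only countably many values. Then $\tau_{K'}\downarrow\tau_K$ almost surely as $K'\downarrow K$, and $\tau_K$ is a continuous function of the path at every path with this property. So $M^i_{t\wedge\tau}(f)$, $N^{ij}_{t\wedge\tau}(F,H_\delta F)$ and the integral in \eqref{energy} are bounded, almost surely continuous functions of the path, and none of them involves $\e$. We may therefore let $\e\to0$ with $\delta$ fixed. We find that $M^i_{t\wedge\tau}(f)$ is a martingale and that \eqref{energy} holds for the limit. So does \eqref{almost}, when $\theta_1,\theta_2$ are deterministic and $\Gamma$ is a continuous function of the path up to time $\theta_1$.

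For $\nu\in\M_f$, Fourier inversion gives
\[
(\nu\otimes\nu)(\rho_\delta)=\frac1{2\pi}\int_\R\frac{|\hat\nu(k)|^2}{1+\delta^2k^2}\,dk .
\]
As $\delta\downarrow0$ this increases to the squared $L^2$ norm of the density of $\nu$, or to infinity if $\nu$ has no density in $L^2$. Thus \eqref{energy} with $j=i$ gives the densities and \eqref{L2}. A predictable version for $t>s_i$ is $\liminf_n(\rho_{1/n}*u^i_t)(y)$, set to zero where it is infinite.

Now take $F=f\otimes g$. For almost every $s>s_{ij}$, as $\delta\to0$,
\[
u^{ij}_s(\rho_\delta F)=\big(fv^i,\ \rho_\delta*(gv^j)\big)_{L^2}\longrightarrow\int_\R v^iv^jfg\,dy ,
\]
and the left side is bounded in absolute value by $C\|v^i\|_{L^2}\|v^j\|_{L^2}$. By \eqref{L2} we may let $\delta\to0$ in \eqref{almost}. This shows that
\[
N^{ij}_t(F,\tfrac12\Delta F)-\kappa\int_0^t\int_\R v^iv^jfg\,dy\,ds
\]
is a local martingale. By It\^o's product rule, so is $N^{ij}_t(F,\frac12\Delta F)-\langle M^i(f),M^j(g)\rangle_t$. Their difference is continuous and of finite variation, so it vanishes.
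\end{proof}

It remains to pass from the martingale problem to the equation. This step is classical \cite{KS88,BG97}. We include it because we need several solutions at once, with only the integrability \eqref{L2}.

\begin{lem}[Identifying the limit]\label{ident}
On an extension of the probability space there is a white noise $\xi$ such that each $u^i$ is the It\^o--Walsh solution of \eqref{she} from $(s_i,\mu_i)$ driven by $\xi$.
\end{lem}

\begin{proof}
By \eqref{L2} and \eqref{bracket}, each $M^i$ stopped at $\tau_K$ extends to an orthogonal martingale measure \cite[Chapter 2]{Wal86}, and \eqref{bracket} extends to predictable integrands. Let $v:=\sum_jv^j$, let $\xi'$ be an independent white noise, and set
\[
\xi(ds,dy):=\frac{\ind_{\{v>0\}}}{\sqrt\kappa\,v}\sum_jM^j(ds,dy)+\ind_{\{v=0\}}\,\xi'(ds,dy).
\]
By \eqref{bracket}, $\int_0^t\int f\,d\xi$ has quadratic variation $t\|f\|_{L^2}^2$. So $\xi$ is a white noise, by L\'evy's theorem. Also by \eqref{bracket}, the quadratic variations of $M^i_t(f)$ and of $\sqrt\kappa\int_0^t\int fv^i\,d\xi$, and their covariation, all equal $\kappa\int_0^t\int(fv^i)^2\,dy\,ds$. Hence these two processes coincide, which is the weak form of \eqref{she}. Apply it to $P_{t-s}f$, with $s$ frozen on each interval of a partition whose mesh tends to zero. For $f\in C_c^\infty(\R)$ this gives
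\[
u^i_t(f)=\mu_i(P_{t-s_i}f)+\sqrt\kappa\int_{s_i}^t\int_\R P_{t-s}f(y)\,v^i(s,y)\,\xi(ds,dy).
\]

The It\^o--Walsh solution $U^i$ from $(s_i,\mu_i)$ satisfies the same equation, and it obeys the standard bound $\E\|U^i_t\|_{L^2}^2\le C(t-s_i)^{-1/2}$ \cite{BC95}. By \eqref{L2}, the function
\[
D(t):=\E\big[\ind_{\{t<\tau\}}\|v^i(t,\cdot)-U^i_t\|_{L^2}^2\big]
\]
is therefore integrable on $[s_i,T]$. Subtract the two equations, use the It\^o isometry, and sum over an orthonormal basis $(f_n)\subset C_c^\infty(\R)$ of $L^2(\R)$. Since $\sum_nP_tf_n(y)^2=(4\pi t)^{-1/2}$, we get
\[
D(t)\le\kappa\int_{s_i}^t\frac{D(s)}{\sqrt{4\pi(t-s)}}\,ds\qquad\text{for almost every }t .
\]
Integrating against $e^{-\kappa^2t}$ yields $\int_{s_i}^Te^{-\kappa^2t}D(t)\,dt\le\frac12\int_{s_i}^Te^{-\kappa^2t}D(t)\,dt$. So $D=0$ almost everywhere. As $K$ is arbitrary and both processes are vaguely continuous, $u^i=U^i$.
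\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Lemmas \ref{tight} and \ref{ident} prove the first assertion. For the second, note that $Z^\e_{s,t}(\phi\otimes\psi)=u_t(\psi)$, where $u$ is the solution from $(s,\phi(x)dx)$ and $\phi,\psi\in C_c(\R)$ with $\phi\ge0$. So $(Z^\e_{s_i,t_i}(F_i))_{i\le m}$ converges in law to $(\mathcal U_{s_i,t_i}(F_i))_{i\le m}$ whenever each $F_i$ is a linear combination of such products.

Any $F\in C_c((-n,n)^2)$ is a uniform limit of such combinations supported in the same square. Moreover $\E|Z^\e_{s,t}(F)|\le2n\|F\|_\infty$ by \eqref{mean}, and the same holds for $\mathcal U$. So the convergence extends to all $F_i\in C_c(\R^2)$. This is equivalent to convergence in law in $\M(\R^2)^m$ \cite[Theorem 16.16]{Kal02}.
\end{proof}

\section{Proof of Theorem \ref{dthm}}\label{s3}

Equation \eqref{dshe} is \eqref{gen} with $\alpha^\e=\e^{p-\frac14}\partial_y^p\varphi_\e$ and $\beta^\e=0$. For fixed $\e$ the noise is smooth in space. The It\^o--Walsh solutions are continuous, satisfy \eqref{weak} and \eqref{mean}, and are nonnegative by the Feynman--Kac formula \cite{Wal86,BC95}. So we only have to check the two conditions of Proposition \ref{crit}.

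Let $\Phi$ be supported in $[-R,R]$, and define
\[
\chi:=(-1)^{p-1}\Phi^{(2p-2)},\qquad h(r)=h^\e(r):=1+\e^{1/2}\chi(r/\e),\qquad w:=-\chi\chi'' .
\]
Since $\varphi$ is even,
\[
\int_\R\alpha^\e(y_1-z)\alpha^\e(y_2-z)\,dz=(-1)^p\e^{-3/2}\Phi^{(2p)}(r/\e)=-h''(r).
\]
Thus $L^\e=\partial_r^2+\partial_q^2-h''$, and Condition (1) holds. Using $h''\,(1-h)=w_\e$, we find
\begin{align*}
L^\e(hG)&=h\,\partial_r^2G+h\,\partial_q^2G+2h'\partial_rG+w_\e G\\
&=h\,(\partial_r^2G+w_\e G)+\big[h\,\partial_q^2G+2h'\partial_rG+(1-h)w_\e G\big].
\end{align*}
The three coefficients in the square bracket are $O(\e^{-1/2})$. So Condition (2) holds with $a^\e=h$, which is at least $\frac12$ for small $\e$. Finally, an integration by parts gives
\[
\int_\R w=\int_\R(\chi')^2=\int_\R\big(\varphi*\varphi^{(2p-1)}\big)^2=\sigma_p^2>0 .
\]
Proposition \ref{crit} now gives the theorem.\qed

\section{Proof of Theorem \ref{athm}}\label{s4}

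Equation \eqref{ashe} is \eqref{gen} with $\alpha^\e=\varphi_\e$ and $\beta^\e=\e^{1/2}\varphi_\e$. For fixed $\e$, its propagators are the transition densities of a diffusion in a spatially smooth random velocity field, seen in a moving frame and multiplied by a deterministic exponential. In particular the solutions are nonnegative and continuous, and satisfy \eqref{weak} and \eqref{mean}; see \cite[Proposition 2.1]{DuG22} and \cite[Sections 1.1--1.2]{BW22}.

Again let $\Phi$ be supported in $[-R,R]$. We have $A^\e_z=\varphi_\e(\cdot-z)(1-\e^{1/2}\partial_y)$, while $\partial_{y_1}=\partial_q+\partial_r$ and $\partial_{y_2}=\partial_q-\partial_r$. Therefore
\[
L^\e=\partial_r^2+\partial_q^2+\Phi_\e(r)\big[(1-\e^{1/2}\partial_q)^2-\e\,\partial_r^2\big].
\]
By Cauchy--Schwarz, $\Phi\le\|\varphi\|_{L^2}^2<1$. Take
\[
h^\e:=1,\qquad a^\e(r):=1-\Phi(r/\e)\ge1-\|\varphi\|_{L^2}^2,\qquad w:=\frac{\Phi}{1-\Phi}.
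\]
Condition (1) holds because $\Phi_\e(r)=0$ for $|r|>R\e$. Since $a^\e w_\e=\Phi_\e$,
\[
L^\e G=a^\e\,(\partial_r^2G+w_\e G)+\big[(1+\Phi(r/\e))\,\partial_q^2G-2\e^{-1/2}\Phi(r/\e)\,\partial_qG\big],
\]
which gives Condition (2). Finally $\int_\R w=\gamma_{\mathrm{ext}}^2$. This is positive because $w=\Phi+\Phi^2/(1-\Phi)$ and $\int\Phi=(\int\varphi)^2$. Proposition \ref{crit} now gives the theorem.\qed

\end{document}
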